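\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\T}{\mathbb{T}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[Finite speed of propagation with backwards diffusion]{A short proof of finite speed of propagation for the thin film equation with backwards second order diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Novick-Cohen and Shishkov proved that the equation
$$u_t+\{u^n(u_{xxx}+\nu u^{m-n}u_x-Au^{M-n}u_x)\}_x=0,$$
with $\nu=\pm1$, $A\ge0$, $M>m$, has global nonnegative solutions, and that these have finite speed of propagation if $0<n<3$ and $m>n/2$. We give a short, self-contained proof. A power of the solution is integrated against a weight which is singular at one point outside the initial support. The integral is controlled by a single inequality $Y'\le CY^r$, so it stays finite for a positive time, and during that time the solution vanishes at the point. No iteration is needed. In the case of weak slippage, $2\le n<3$, the local mass balance replaces the local energy estimate and the Bernis inequalities. The proof also covers the endpoint $m=n/2$.
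\end{abstract}

\maketitle

\section{Introduction}

The thin film equation
\begin{equation}\label{tfe}
u_t+\{u^nu_{xxx}\}_x=0
\end{equation}
governs the height $u\ge0$ of a viscous film which spreads under surface tension. The exponent $n$ records the slip law at the substrate. One speaks of strong slippage if $0<n<2$ and of weak slippage if $2\le n<3$. Gravity, thermo-capillarity and intermolecular forces add terms of second order, see \cite{ODB}. A model which includes such terms is
\begin{equation}\label{G}
u_t+\{u^n(u_{xxx}+\nu u^{m-n}u_x-Au^{M-n}u_x)\}_x=0,
\end{equation}
where $\nu=\pm1$, $A\ge0$ and $M>m$. We pose it on a bounded interval, with $u_x=u_{xxx}=0$ at the endpoints. The term containing $\nu$ is a forward diffusion in the stable case, $\nu=-1$, and a backwards diffusion in the unstable case, $\nu=1$.

Nonnegative weak solutions of \eqref{tfe} were constructed by Bernis \& Friedman \cite{BF}. Solutions with zero contact angle were obtained by Beretta, Bertsch \& Dal Passo \cite{BBD} and by Bertozzi \& Pugh \cite{BP96}, using the entropies $\int u^{1+\alpha}$. Finite speed of propagation (FSP) is due to Bernis, in \cite{B1} for $0<n<2$ and in \cite{B2} for $2\le n<3$.

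For \eqref{G} with $A=0$, FSP was proven in \cite{DGS} in the stable case with $1/8<n<2$, $m>0$, and in \cite{BP98} in the unstable case with $n\le m<n+2$. Novick-Cohen \& Shishkov \cite{NS} then constructed global solutions of \eqref{G} for $m>n-2$, with $m<n+2$ if $\nu=1$ and $A=0$. Their main result \cite[Theorems 5 and 6]{NS} is that these solutions have FSP if
\begin{equation}\label{range}
\nu=\pm1,\ \ 0<n<3,\ \ m>n/2,\qquad\text{or}\qquad \nu=-1,\ \ 0<n<2,\ \ m>0 .
\end{equation}
Recently Utley \cite{U} obtained FSP with sharp rates in the stable case for $A=0$, $2\le n<3$ and, in our notation, $0<m<1$.

Our purpose is to give a simpler proof of the theorem of \cite{NS}. For the same solutions we show that
\begin{equation}\label{fsp}
u(y,t)=0\qquad\text{whenever}\qquad \dist(y,\supp u_0)>Ct^{\gamma},
\end{equation}
with constants $C,\gamma>0$, provided that $0<n<3$ and
\begin{equation}\label{mcond}
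m>0\ \text{ if }\ \nu=-1,\qquad m\ge n/2\ \text{ if }\ \nu=1 .
\end{equation}
This range contains \eqref{range}. In \cite{NS} it is assumed that $\supp u_0\subset\{x\le0\}$, and the conclusion is that $\supp u(\cdot,t)\subset\{x\le s(t)\}$ for a continuous function $s$ with $s(0)=0$. By \eqref{fsp}, one may take $s(t)=Ct^\gamma$.

The earlier proofs known to us localize the estimates to a family of subdomains, and then compare one subdomain with another. This is done by a differential inequality in the space variable \cite{B1,B2}, by a lemma of Stampacchia type \cite{HS,DGS,GS,NS,U}, or by an explicit iteration \cite{DF}. For $n\ge2$ they also require a local estimate for the energy $\int u_x^2$, which rests on the integral inequalities of Bernis. Utley \cite{U} records that it was unknown whether entropy estimates suffice in this range. The argument of \cite{NS} leads to a system of three functional inequalities when $n<2$, and of eight when $n\ge2$.

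We use instead one weight and one inequality in time. Fix $y\notin\supp u_0$ and a large $k$, and put $v=|x-y|^{-k}u$. Up to a regularization, our functional is
$$
Y=\int(1+v^{1+\alpha})\quad\text{if } n<2,\qquad\qquad Y=\int(C_0+v-c_0v^{1+\alpha})\quad\text{if } n\ge2,
$$
with $\alpha>0$ in the first case and $-1<\alpha<0$ in the second. Each derivative of the weight costs a factor $|x-y|^{-1}=(v/u)^{1/k}$. For large $k$, the degeneracy of the equation pays for the small negative power of $u$, and the entropy dissipation controls the extra power of $v$. This gives $Y'\le CY^r$. Hence $Y$ stays finite for a positive time, which forces $u(y,t)=0$. When $n\ge2$, the entropy $-v^{1+\alpha}$ supplies the dissipation and the mass $v$ supplies the coercivity, so that no local energy estimate is required.

Several ingredients are borrowed. The construction in \S2 follows \cite{BF,BP98,NS}, except that a more degenerate regularization lets us deduce positivity from the energy estimate alone. The entropy computation in \S3 is that of \cite{BBD,BP96,B1}, with the backwards diffusion absorbed as in \cite{NS}. Entropies with $\alpha<0$ appear, together with local energy estimates, in \cite{GS,NS}. Closest to \S5 is the work of De Nitti \& Fischer \cite{DF}, who track the local mass and relate its motion to entropy dissipation. For $n\ge2$, however, their upper bounds on propagation use the local energy. Singular weights and differential inequalities in time were used by Chipot \& Sideris \cite{CS} and by Fischer \cite{F} for the opposite purpose, to show by blow up that the support must move. Our weight is also reminiscent of the Keller--Osserman barriers of elliptic theory.

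We do not try to optimize $\gamma$. Nor do we reprove the local energy estimate or the finer regularity results of \cite{NS}, since they are not needed here. The only outside result we use is the classical theory of uniformly parabolic equations.

Weak solutions are constructed in \S2. In \S3 we derive the entropy estimate and note that it yields strong solutions. FSP is proven in \S4 for strong slippage and in \S5 for weak slippage.

\section{Weak solutions}

\noindent{\bf Notation.} Let $\Omega=(-a,a)$, $Q=\Omega\times(0,\infty)$, and
$$b(s)=\nu s^{m-n}-As^{M-n},\qquad b_+=\max\{b,0\}.$$
For a continuous $u\ge0$, let $P$ be the subset of $\overline\Omega\times(0,\infty)$ on which $u>0$.

\medskip
We study the problem
$$(\mathbb P)\qquad u_t+\{u^n(u_{xxx}+b(u)u_x)\}_x=0,\qquad u_x=u_{xxx}=0\ \text{ at } x=\pm a,\qquad u(\cdot,0)=u_0 .$$
As in \cite{NS}, we assume throughout that $u_0\in H^1(\Omega)$, $u_0\ge0$, $u_0\not\equiv0$, and that
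\begin{equation}\label{par}
n>0,\quad A\ge0,\quad n-2<m<M,\qquad m<n+2\ \text{ if }\ \nu=1,\ A=0 .
\end{equation}

\begin{Def}
A \emph{weak solution} of $(\mathbb P)$ is a nonnegative function $u\in L^\infty(0,\infty;H^1(\Omega))$, H\"older continuous with exponent $1/2$ in $x$ and $1/8$ in $t$, with the following properties. It equals $u_0$ at $t=0$, belongs to $C^{4,1}(P)$, and satisfies the boundary conditions at points of $P$. The flux $J=u^n(u_{xxx}+b(u)u_x)$ lies in $L^2(P)$, and
\begin{equation}\label{weak}
\int_Qu\psi_t\,dx\,dt+\int_PJ\psi_x\,dx\,dt=0
\end{equation}
for every Lipschitz function $\psi$ with compact support in $\overline\Omega\times(0,\infty)$.
\end{Def}

Fix $\ell\ge4$. For $0<\epsilon<1$ put
$$f_\epsilon(s)=(s^{-n}+\epsilon s^{-\ell})^{-1},$$
so that
\begin{equation}\label{f}
f_\epsilon(s)\le s^n,\qquad f_\epsilon(s)\le s^\ell/\epsilon,\qquad 0<sf_\epsilon'(s)\le (n+\ell)f_\epsilon(s).
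\end{equation}
The approximating problem is
$$(\mathbb P_\epsilon)\qquad h_t+(J_\epsilon)_x=0,\qquad J_\epsilon=f_\epsilon(h)(h_{xxx}+b(h)h_x),\qquad h(\cdot,0)=u_{0\epsilon},$$
with $h_x=h_{xxx}=0$ at $x=\pm a$. Here $u_{0\epsilon}\in C^{4,\lambda}(\overline\Omega)$, $0<\lambda<1$, satisfies the boundary conditions, is bounded in $H^1(\Omega)$, and
\begin{equation}\label{data}
u_{0\epsilon}\ge\epsilon^{1/(\ell-2)},\qquad u_{0\epsilon}\to u_0\ \text{ in } H^1(\Omega).
\end{equation}

\begin{Def}
A \emph{limit solution} of $(\mathbb P)$ is a locally uniform limit on $\overline\Omega\times[0,\infty)$ of global positive classical solutions $h=u_\epsilon$ of $(\mathbb P_\epsilon)$, along a sequence $\epsilon\to0$, for some fixed $\ell\ge4$.
\end{Def}

The solutions considered in \cite{NS} are limit solutions with $\ell=4$, since there $u_{0\epsilon}\ge\epsilon^{2/5}$.

By even reflection about $x=\pm a$, we regard $h$ as a classical solution on the circle $\T=\mathbb R/4a\mathbb Z$. An integral with no indicated domain is taken over $\T$ with respect to $x$, so there are no boundary terms. The letters $c,C,K$ denote positive constants which do not depend on $\epsilon$ or $t$.

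\begin{Lemma}\label{energy}
A positive classical solution of $(\mathbb P_\epsilon)$ on $[0,T)$ satisfies, with constants independent of $T$,
$$h\le K,\qquad \int h_x^2\le C,\qquad \int_0^T\!\!\int\frac{J_\epsilon^2}{f_\epsilon(h)}\,dt\le C .$$
\end{Lemma}

\begin{proof}
Let $\Phi(s)=\int_1^s(s-z)b(z)\,dz$. Since $m-n>-2$, $\Phi$ is bounded on bounded subsets of $(0,\infty)$. By \eqref{par} there is $j\in[0,2)$ with $b(s)\le Cs^j$ for $s\ge1$, so $\Phi(s)\le C(1+s^{2+j})$. The mass $\int h$ is conserved. Hence
$$\max h^{3/2}\le C+\tfrac32\int h^{1/2}|h_x|\le C(1+\|h_x\|_{L^2}),$$
and, as $1+j<3$,
$$\int\Phi(h)\le C(1+\max h^{1+j})\le\tfrac14\int h_x^2+C .$$
The lemma now follows from the identity
$$\frac{d}{dt}\int\Bigl(\tfrac12h_x^2-\Phi(h)\Bigr)=-\int\frac{J_\epsilon^2}{f_\epsilon(h)} . \qedhere$$
\end{proof}

\begin{Theorem}\label{exist}
Problem $(\mathbb P)$ has a limit solution, and every limit solution is a weak solution.
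\end{Theorem}

\begin{proof}
We use two classical facts, see \cite{E} and \cite{BF}. First, $(\mathbb P_\epsilon)$ has a unique maximal positive classical solution. Second, if a solution is H\"older continuous and lies between two positive constants on some cylinder, then on interior cylinders its derivatives are bounded in terms of these data, uniformly in $\epsilon$. (These are the Schauder estimates, applied to a primitive of $h$ and iterated.) In particular, a solution can be continued as long as such bounds hold on all of $\T$.

By Lemma \ref{energy}, $h$ is uniformly $1/2$-H\"older in $x$, and $J_\epsilon$ is bounded in $L^2$ of space and time. Testing the equation with a mollifier of width $\delta\le1$ gives
$$|h(x,t)-h(x,t')|\le C\delta^{1/2}+C\delta^{-3/2}|t-t'|^{1/2}.$$
The choice $\delta=|t-t'|^{1/4}$ shows that $h$ is uniformly $1/8$-H\"older in $t$.

For existence, take $\ell=8$. Then $f_\epsilon(h)^{1/2}\le\epsilon^{-1/2}h^4$, so
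$$\frac{d}{dt}\int h^{-2}=6\int h^{-4}h_xJ_\epsilon\le6\epsilon^{-1/2}\|h_x\|_{L^2}\,\|f_\epsilon(h)^{-1/2}J_\epsilon\|_{L^2}.$$
By Lemma \ref{energy}, $\int h^{-2}$ is bounded on bounded time intervals, for fixed $\epsilon$. Near a minimum point $x_0$ we have $h\le\min h+C|x-x_0|^{1/2}$, and $|x-x_0|^{-1}$ is not integrable. Thus $\min h$ is bounded away from zero on bounded time intervals, and $h$ is global. The Arzel\`a--Ascoli theorem now provides a limit solution.

Let $u$ be any limit solution. It inherits the $H^1$ and H\"older bounds. By the Schauder estimates, $u_\epsilon\to u$ in $C^{4,1}_{\rm loc}(P)$. So the boundary conditions hold, $J_\epsilon\to J$ pointwise on $P$, and $J\in L^2(P)$. On $\{u=0\}$ we have $f_\epsilon(u_\epsilon)\le u_\epsilon^n\to0$ locally uniformly, so there $J_\epsilon\to0$ in $L^2_{\rm loc}$ by Lemma \ref{energy}. Hence $J_\epsilon$ converges weakly in $L^2(Q)$ to $J\chi_P$, and \eqref{weak} follows.
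\end{proof}

\section{Strong entropy solutions}

From now on $u$ is a limit solution, and $h=u_\epsilon$ is one of its approximants. Let
\begin{equation}\label{alpha}
\alpha>-1,\qquad\alpha\ne0,\qquad \tau:=\alpha+n\in(1,2).
\end{equation}
The regularized entropy is
$$G_\epsilon(s)=\frac{s^{1+\alpha}}{\alpha(1+\alpha)}+R_\epsilon(s),\qquad R_\epsilon(s)=\frac{\epsilon\,s^{\tau+1-\ell}}{(\ell-\tau)(\ell-\tau-1)} .$$
By \eqref{data},
\begin{equation}\label{R}
R_\epsilon>0,\qquad R_\epsilon(u_{0\epsilon})\le C\epsilon^{(\tau-1)/(\ell-2)}\to0 .
\end{equation}
We abbreviate
$$X=|h_x|/h,\qquad Z=|h_{xx}|/h .$$
By Young's inequality, for all $W\ge0$ and $\delta>0$,
\begin{equation}\label{young}
WX^3+WXZ+W^2Z\le\delta(X^4+Z^2)+C_\delta W^4 .
\end{equation}

\begin{Lemma}\label{entropy}
Let $\phi\in C^2(\T)$ be positive, and let $W\ge0$ be a continuous function with $|\phi_x|\le W\phi$ and $|\phi_{xx}|\le W^2\phi$. Then, with $c$ and $C$ depending only on $n,\alpha,\ell$,
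$$\frac{d}{dt}\int\phi\,G_\epsilon(h)+c\int\phi h^{\tau+1}(X^4+Z^2)\le C\int\phi h^{\tau+1}\bigl(W^4+W^2|b(h)|+b_+(h)^2\bigr).$$
\end{Lemma}

\begin{proof}
We have $f_\epsilon G_\epsilon''=s^{\tau-1}$. The function $g=f_\epsilon G_\epsilon'$ satisfies $|g|\le Cs^\tau$, and therefore $|g'|\le Cs^{\tau-1}$ by \eqref{f}. From the equation,
$$\frac{d}{dt}\int\phi\,G_\epsilon(h)=\int\bigl(\phi h^{\tau-1}h_x+\phi_xg(h)\bigr)\bigl(h_{xxx}+b(h)h_x\bigr)=:I_1+I_2,$$
where $I_1$ contains $h_{xxx}$ and $I_2$ contains $b$. Integrate $I_1$ by parts, and once more in the term $\phi h^{\tau-2}h_x^2h_{xx}=\frac13\phi h^{\tau-2}(h_x^3)_x$. This gives
\begin{multline*}
I_1=-\int\phi h^{\tau+1}\Bigl(Z^2+\frac{(\tau-1)(2-\tau)}3X^4\Bigr)+\frac{\tau-1}3\int\phi_xh^{\tau-2}h_x^3\\
-\int\Bigl(\phi_x\bigl(h^{\tau-1}+g'(h)\bigr)h_x+\phi_{xx}g(h)\Bigr)h_{xx}.
\end{multline*}
The coefficient of $X^4$ is positive because $1<\tau<2$. The last two integrals are bounded by $C\int\phi h^{\tau+1}(WX^3+WXZ+W^2Z)$, to which \eqref{young} applies. Next,
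$$I_2\le\int\phi h^{\tau+1}\bigl(bX^2+CW|b|X\bigr),$$
and since $b+|b|=2b_+$,
$$bX^2+CW|b|X\le2b_+X^2+CW^2|b|\le\delta X^4+\delta^{-1}b_+^2+CW^2|b| .$$
Taking $\delta$ small completes the proof.
\end{proof}

The next result shows that limit solutions are strong solutions in the sense of \cite{B1,NS}. It is a variant of an argument in \cite{BBD}, and it is not used later.

\begin{Theorem}\label{strong}
Let $0<n<3$, and let $m-n>-3/2$ if $\nu=1$. Then $u(\cdot,t)\in C^1(\overline\Omega)$ for almost every $t>0$, and $u_x(\cdot,t)=0$ wherever $u(\cdot,t)=0$.
\end{Theorem}

\begin{proof}
Choose $\tau$ so close to $2$ that \eqref{alpha} holds and $s^{\tau+1}b_+(s)^2$ is bounded on $(0,K]$. Since $h_x$ vanishes somewhere,
$$\max h^{\tau-2}|h_x|^3\le\int|(h^{\tau-2}h_x^3)_x|\le C\int h^{\tau+1}(X^4+Z^2).$$
By Lemma \ref{entropy} with $\phi=1$, $W=0$, and by \eqref{R}, the right hand side is bounded in $L^1(0,T)$ for each $T$. Fatou's lemma shows that for almost every $t$ we have $|u_x|^3\le C(t)u^{2-\tau}$ on $\{u(\cdot,t)>0\}$. As $\tau<2$, the assertion follows.
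\end{proof}

\section{Finite speed of propagation (strong slippage: $0<n<2$)}

The notation and the lemma of this section serve for all $0<n<3$. We assume \eqref{mcond}, which gives $m>0$ and
\begin{equation}\label{b}
s^n|b(s)|\le Cs^m,\qquad s^nb_+(s)^2\le C\qquad\text{for } 0<s\le K .
\end{equation}
Indeed, $b_+=0$ if $\nu=-1$, and $s^nb_+^2\le s^{2m-n}$ if $\nu=1$.

Fix $y\in\overline\Omega$ with $\rho:=\dist(y,\supp u_0)>0$. For $0<\sigma<1$ define on $\T$ the weight
$$w(x)=\sqrt2\,\Bigl(\sigma^2+\sin^2\frac{\pi(x-y)}{4a}\Bigr)^{-1/2}.$$
From here on, constants are also independent of $y$ and $\sigma$. For each $l>0$,
\begin{equation}\label{w}
w\ge1,\qquad|(w^l)_x|\le C_lw^{l+1},\qquad|(w^l)_{xx}|\le C_lw^{l+2}.
\end{equation}
Moreover, $w\le C/\rho$ on the support of the reflected initial data. Given $\alpha$ as in \eqref{alpha} and $k\ge1$, put
$$q=\max\{1,1+\alpha\},\qquad p=1+\alpha+3q,$$
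$$v=w^kh,\qquad\Lambda=v^ph^n,\qquad D=\int v^{1+\alpha}h^n(w^4+X^4+Z^2).$$

We apply Lemma \ref{entropy} with $\phi=w^{k(1+\alpha)}$ and $W=Cw$. Then $\phi h^{\tau+1}=v^{1+\alpha}h^n$, and
$$E:=\int\phi\,G_\epsilon(h)=\int\Bigl(\frac{v^{1+\alpha}}{\alpha(1+\alpha)}+\phi R_\epsilon(h)\Bigr).$$
Using \eqref{b}, and adding a multiple of $\int v^{1+\alpha}h^nw^4$ to both sides, we obtain
\begin{equation}\label{E}
E'+cD\le C\int v^{1+\alpha}(1+w^2h^m+w^4h^n).
\end{equation}

\begin{Lemma}\label{ode}
Let $\kappa>0$ and $0\le\theta_0<1$, and fix $k\ge1$ so large that
\begin{equation}\label{k}
\frac{4(p+n)}{kp}\le\kappa,\qquad\theta:=\theta_0+\frac4{kp}<1 .
\end{equation}
Suppose that for each $y,\sigma,\epsilon$ there is a $C^1$ function $Y(t)$ such that
\begin{gather}
\int(1+v^q)\le CY,\qquad\limsup_{\epsilon\to0}Y(0)\le C\int\bigl(1+(w^ku_0)^q\bigr),\label{Y1}\\
Y'+cD\le CY\max_x\bigl\{1+w^4h^\kappa(1+\Lambda)^{\theta_0}\bigr\}.\label{Y2}
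\end{gather}
Then \eqref{fsp} holds.
\end{Lemma}

\begin{proof}
The function $z=\Lambda^{1/4}=(v^{1+\alpha}h^n)^{1/4}v^{3q/4}$ is a product of powers of $w$ and $h$, so $z+|z_x|\le Cz(w+X)$ by \eqref{w}. By H\"older's inequality,
$$\max z\le C\int(z+|z_x|)\le C\int(v^{1+\alpha}h^n)^{1/4}(w+X)\,v^{3q/4}\le CD^{1/4}\Bigl(\int v^q\Bigr)^{3/4}.$$
Thus $\max\Lambda\le CDY^3$. Since $\Lambda=w^{kp}h^{p+n}$ and $h\le K$, \eqref{k} gives $w^4h^\kappa\le C\Lambda^{4/(kp)}$. Insert these two bounds in \eqref{Y2}. As $\theta<1$ and $Y$ is bounded below, Young's inequality yields
$$Y'+cD\le CY(1+DY^3)^\theta\le cD+CY^r,\qquad r=\frac{1+3\theta}{1-\theta}>1 .$$
Hence $Y'\le CY^r$, that is, $(Y^{1-r})'\ge-C$.

For fixed $y$ and $\sigma$ and all small $\epsilon$, \eqref{Y1} gives $Y(0)\le C\rho^{-kq}$. Therefore
$$\int w^{kq}h^q\le CY(t)\le C\rho^{-kq}\qquad\text{for}\quad0\le t\le c\rho^{kq(r-1)} .$$
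Let $\epsilon\to0$ and then $\sigma\to0$. For the same values of $t$ we find that
$$\int_\Omega|x-y|^{-kq}u(x,t)^q\,dx<\infty .$$
Since $kq\ge1$ and $u$ is continuous, $u(y,t)=0$. This is \eqref{fsp}, with $1/\gamma=kq(r-1)$.
\end{proof}

\begin{Theorem}\label{fspstrong}
Let $0<n<2$, and let $m>0$ if $\nu=-1$ and $m\ge n/2$ if $\nu=1$. Then every limit solution of $(\mathbb P)$ satisfies \eqref{fsp} for some $C,\gamma>0$.
\end{Theorem}

\begin{proof}
Take $\alpha=1-n/2>0$, so that $\tau=1+n/2\in(1,2)$ and $q=1+\alpha$. Let $\theta_0=0$ and $\kappa=\min\{m,n\}$, fix $k$ as in \eqref{k}, and put $Y=1+E$. Then \eqref{Y1} follows from \eqref{R}. Since $w^2h^m+w^4h^n\le Cw^4h^\kappa$, \eqref{Y2} follows from \eqref{E}. Lemma \ref{ode} applies.
\end{proof}

\section{Finite speed of propagation (weak slippage: $2\le n<3$)}

For $n\ge2$, condition \eqref{alpha} forces $\alpha<0$. The entropy $E$ still dissipates $D$, but it no longer bounds $v$. We therefore add to it the weighted mass $\int v$, whose growth is controlled by the same dissipation.

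\begin{Lemma}\label{mass}
Assume \eqref{mcond} and \eqref{alpha}, with $\alpha<0$. Then for every $\delta>0$,
$$\frac{d}{dt}\int v\le\delta D+C_\delta\int(1+v)\bigl(w^2h^m+w^4h^n(1+v)^{-3\alpha}\bigr).$$
\end{Lemma}

\begin{proof}
Let $B(s)=\int_0^sf_\epsilon(z)b(z)\,dz$. By \eqref{f} and \eqref{b}, $|B(h)|\le Ch^{m+1}$. Integrating by parts and using \eqref{f} and \eqref{w},
\begin{align*}
\frac{d}{dt}\int v=\int(w^k)_xJ_\epsilon&=-\int\bigl((w^k)_{xx}f_\epsilon(h)+(w^k)_xf_\epsilon'(h)h_x\bigr)h_{xx}-\int(w^k)_{xx}B(h)\\
&\le C\int vh^n(w^2Z+wXZ)+C\int vw^2h^m .
\end{align*}
Put $W=w(1+v)^{-\alpha}$. Since $-\alpha>0$,
$$vh^n(w^2Z+wXZ)\le v^{1+\alpha}h^n(W^2Z+WXZ).$$
Now apply \eqref{young}, and note that $v^{1+\alpha}W^4\le w^4(1+v)^{1-3\alpha}$.
\end{proof}

\begin{Theorem}\label{fspweak}
Let $2\le n<3$, and let $m\ge n/2$ if $\nu=1$. Then every limit solution of $(\mathbb P)$ satisfies \eqref{fsp} for some $C,\gamma>0$.
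\end{Theorem}

\begin{proof}
Condition \eqref{mcond} holds, because $m>n-2\ge0$ by \eqref{par}. Take $\alpha=(1-n)/2\in(-1,0)$, so that $\tau=(n+1)/2\in(1,2)$, $q=1$ and $p=4+\alpha$. Since $\alpha>-1$,
$$\theta_0:=\frac{-3\alpha}{4+\alpha}\in(0,1).$$
Let $\kappa=\min\{m,\,n(1-\theta_0)\}$, and fix $k$ as in \eqref{k}. As $0<1+\alpha<1$, there is a constant $C_0$ such that
$$C_0+s+\frac{s^{1+\alpha}}{\alpha(1+\alpha)}\ge\frac{1+s}2\qquad\text{for all } s\ge0 .$$
Put $Y=E+\int(C_0+v)$. Then \eqref{Y1} follows from \eqref{R}.

Add \eqref{E} to the inequality of Lemma \ref{mass}, with $\delta$ small. Since $v^{1+\alpha}\le1+v$, we obtain
$$Y'+cD\le C\int(1+v)\bigl(1+w^2h^m+w^4h^n(1+v)^{-3\alpha}\bigr).$$
Here $w^2h^m\le Cw^4h^\kappa$. Moreover $h^nv^{-3\alpha}=h^{n(1-\theta_0)}\Lambda^{\theta_0}$, so that
$$h^n(1+v)^{-3\alpha}\le Ch^\kappa(1+\Lambda)^{\theta_0}.$$
This proves \eqref{Y2}, and Lemma \ref{ode} applies.
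\end{proof}

\begin{Remark}
The restriction $n<3$ enters in one place. The entropy dissipates only if $\alpha<2-n$, while the mass flux is absorbed only if $\theta_0<1$, that is, if $\alpha>-1$. The condition $m\ge n/2$ is used only for the second bound in \eqref{b}.
\end{Remark}

\end{document}
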